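\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title[Affine diameters through the centroid]{An answer to a question of Gr\"unbaum on affine diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge 3$ the centroid of a convex body may belong to only one affine diameter. This answers a question of Gr\"unbaum, who asked whether there are always at least $n+1$. The body can be taken to be smooth, a polytope, or of constant width. More generally, any finite non-empty family of concurrent lines can be prescribed to carry the affine diameters through the centroid.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{affine diameter} of a convex body $K\subset\mathbb R^n$ is a chord whose endpoints lie in two different parallel supporting hyperplanes of $K$. We write $c(K)$ for the centroid of $K$, and $\nu(K)$ for the number of affine diameters that contain $c(K)$. For a centrally symmetric body $\nu(K)=\infty$, and for a simplex $\nu(K)=2^n-1$.

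In his 1963 survey of measures of symmetry, Gr\"unbaum \cite{Gr} asked whether every convex body in $\mathbb R^n$ has a point that belongs to at least $n+1$ affine diameters, and whether the centroid is such a point; see also Soltan's survey \cite{So}. We are concerned with the second question.

\begin{problem}\label{Prob} (Gr\"unbaum)
Is it true that $\nu(K)\ge n+1$ for every convex body $K\subset \mathbb R^n$?
\end{problem}

In the plane the answer is known to be affirmative, and we recall the reason in Section~\ref{2D}. In any dimension, each point of $K$ belongs to an affine diameter (Hammer \cite{H}), so $\nu(K)\ge1$. Kosi\'nski \cite{Ko} proved that some point of $K$ belongs to three affine diameters, and Guo and Toth \cite{GT} gave sufficient conditions for the existence of a point on $n+1$ of them. B\'ar\'any and Zamfirescu \cite{BZ} showed that, in the sense of Baire category, most points of most convex bodies belong to infinitely many.

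Two related questions about the centroid have been settled. V\'arkonyi and Domokos \cite{VD} found a convex body in $\mathbb R^3$ with only two normals through its centroid; see \cite{DLV} for higher dimensions. Myroshnychenko, Tatarko and Yaskin \cite{MTY} found, for $n\ge5$, a body whose centroid is the centroid of only one hyperplane section. Wang, Xiong and Yang \cite{WXY} extended this to all $n\ge3$, and Jiao and Zhu \cite{JZ} studied which numbers of such sections can occur.

Here we prove that Problem~\ref{Prob} has a negative answer for every $n\ge3$, and that $\nu(K)$ can be any positive integer. The lines carrying the affine diameters can be prescribed, and $K$ can be chosen arbitrarily close to any given centrally symmetric body. We also obtain $\nu(K)=1$ for polytopes and for bodies of constant width. The first of Gr\"unbaum's two questions is not treated in this paper.

The device of adding an odd function to a power of the radial function, while keeping the centroid at the origin, is taken from \cite{MTY} and \cite{WXY}. The latter paper constructs an odd Morse function on the sphere that has two critical points and is orthogonal to the linear functions. For one line and for bodies near the Euclidean ball, that function could be used in place of our Lemma~\ref{balance}. To treat arbitrary lines and arbitrary symmetric bodies we use a different construction, based on Gauss maps of rounded cross-polytopes. Polytopes need a separate argument, since $\nu$ is not preserved under approximation.

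\section{Preliminaries}

We refer to \cite{S} for the basic theory of convex bodies. Convergence of bodies is always in the Hausdorff metric; the centroid is continuous in this metric. Let $K$ contain the origin in its interior. Its Minkowski functional is denoted by $\|\cdot\|_K$, and its radial function by $\rho_K(\xi)=\|\xi\|_K^{-1}$, $\xi\in S^{n-1}$. Integration in polar coordinates shows that $c(K)=0$ if and only if
\begin{equation}\label{centroid}
\int_{S^{n-1}}\rho_K^{n+1}(\xi)\,\xi\,d\xi=0 .
\end{equation}

We say that $K$ is of class $C^\infty_+$ if its boundary is infinitely smooth and has positive Gauss curvature. Every origin-symmetric convex body is a limit of origin-symmetric bodies of this class \cite[Section 3.4]{S}. A smooth function that is sufficiently $C^2$-close to the radial function of a $C^\infty_+$ body is again the radial function of such a body; cf.\ \cite[p.~96]{K}.

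A map $\varphi:S^{n-1}\to S^{n-1}$ is \textit{odd} if $\varphi(-\xi)=-\varphi(\xi)$. We will use the following form of the homogeneity of manifolds.

\smallskip
\noindent $(*)$ \textit{Let $n\ge3$, and let $Z,Z'\subset S^{n-1}$ be finite origin-symmetric sets of the same cardinality. There is an odd diffeomorphism of $S^{n-1}$ that maps $Z$ onto $Z'$ and equals the identity outside a set of arbitrarily small measure.}
\smallskip

To see this, pass to the projective space, which is a connected manifold of dimension at least two. Move the points one at a time, using intermediate positions if a target is occupied. Each point travels along an arc that misses the other points, by an isotopy supported in a thin neighborhood of that arc. The resulting isotopy lifts to an isotopy of the sphere through odd diffeomorphisms.

Affine diameters through the origin are detected by the function
$$
R_K(x)=\frac{\|-x\|_K}{\|x\|_K},\qquad x\in\mathbb R^n\setminus\{0\}.
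$$
It is homogeneous of degree $0$, and on the sphere $R_K(\xi)=\rho_K(\xi)/\rho_K(-\xi)$. The next lemma is classical, and we include its short proof.

\begin{lemma}\label{criterion}
Let $K$ contain the origin in its interior, let $\xi\in S^{n-1}$, and let $I$ be the chord $K\cap\mathbb R\xi$.
\begin{enumerate}
\item[(i)] If $R_K$ has a local maximum at $\xi$, then $I$ is an affine diameter. In particular, at least one affine diameter contains the origin.
\item[(ii)] If $K$ is of class $C^\infty_+$, then $I$ is an affine diameter if and only if $\xi$ is a critical point of $R_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\lambda=R_K(\xi)$ and $x=\rho_K(\xi)\xi$. We have $\rho_K\le\rho_{-\lambda K}$ near $\xi$, with equality at $\xi$. Hence a hyperplane $H$ supporting $-\lambda K$ at $x$ supports $K$ in a neighborhood of $x$. By convexity it supports $K$. The parallel hyperplane $-H/\lambda$ supports $K$ at $-x/\lambda$, the other endpoint of $I$.

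(ii) Write $N(x)=\|x\|_K$. The outer normals at the endpoints of $I$ are $\nabla N(\xi)$ and $\nabla N(-\xi)$, and
$$
\nabla\log R_K(\xi)=-\frac{\nabla N(-\xi)}{N(-\xi)}-\frac{\nabla N(\xi)}{N(\xi)} .
$$
If this vector vanishes, the two normals are opposite. Conversely, if they are opposite, this vector is a multiple of $\nabla N(\xi)$. It is orthogonal to $\xi$ by homogeneity, whereas $\langle\nabla N(\xi),\xi\rangle=N(\xi)>0$. So it vanishes.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $K_j\to K$ and $\nu(K)=1$. If $I_j$ is an affine diameter of $K_j$ through $c(K_j)$, then $I_j$ converges to the affine diameter of $K$ through $c(K)$.
\end{lemma}

\begin{proof}
Let $I_j=[p_j,q_j]$. There is a unit vector $u_j$ such that $\langle\cdot,u_j\rangle$ attains its maximum over $K_j$ at $p_j$ and its minimum at $q_j$. Along any subsequence on which $p_j$, $q_j$ and $u_j$ converge, the limits have the same property for $K$. The limit segment contains $c(K)$, so it is the only affine diameter through that point.
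\end{proof}

\section{The planar case}\label{2D}

We check that $\nu(K)\ge3$ for every convex body $K\subset\mathbb R^2$. The three medians of a triangle show that this bound is attained.

Assume that $c(K)=0$. If $R_K\equiv1$, then every chord through the origin is an affine diameter by Lemma~\ref{criterion}(i). Otherwise the open set $U=\{\xi\in S^1:R_K(\xi)>1\}$ is non-empty and disjoint from $-U$. Each component of $U$ is an open arc that contains a local maximum of $R_K$, and different points of $U$ give different chords. So it suffices to show that $U$ has at least three components.

Condition \eqref{centroid} can be written as
$$
\int_U\left(\rho_K^3(\xi)-\rho_K^3(-\xi)\right)\xi\,d\xi=0 .
$$
The expression in parentheses is positive on $U$, so $U$ is not contained in an open half-circle. A single arc disjoint from its reflection does lie in an open half-circle. The same holds if $U$ consists of two arcs $U_1$ and $U_2$. Indeed, $U_2$ lies in one of the two gaps between $U_1$ and $-U_1$, and $U_1$ together with this gap forms a half-circle. Thus $U$ has at least three components.

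\section{Main results}

\begin{theorem}\label{Main}
Let $n\ge3$ and $k\ge1$. Let $\ell_1,\dots,\ell_k$ be distinct lines through the origin, and let $L\subset\mathbb R^n$ be an origin-symmetric convex body. Every neighborhood of $L$ contains a body $K$ of class $C^\infty_+$ with $c(K)=0$, whose affine diameters through the origin are precisely
$$
K\cap\ell_1,\ \dots,\ K\cap\ell_k .
$$
In particular, $\nu(K)=k$.
\end{theorem}

\begin{theorem}\label{Poly}
Let $n\ge3$. Every neighborhood of an origin-symmetric convex body in $\mathbb R^n$ contains a polytope $P$ with $\nu(P)=1$.
\end{theorem}

\begin{theorem}\label{Width}
Let $n\ge3$. There is a body $K\subset\mathbb R^n$ of class $C^\infty_+$ and of constant width with $\nu(K)=1$.
\end{theorem}

All three theorems rest on the construction of an odd function with prescribed critical points and a vanishing weighted moment. For $\sigma\in\{-1,1\}^n$ put
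$$
v_\sigma=\frac{\sigma}{\sqrt n},\qquad O_\sigma=\{\xi\in S^{n-1}:\sigma_i\xi_i>0\ \text{ for all } i\}.
$$
From now on $n\ge3$.

\begin{lemma}\label{model}
For every $k\ge1$ there is an odd function $F\in C^\infty(S^{n-1})$ with exactly $2k$ critical points, such that $F(v_\sigma)=0$ and $\nabla F(v_\sigma)\ne0$ for all $\sigma$. If $k=1$, both critical points are non-degenerate.
\end{lemma}

\begin{proof}
We start from the function $\xi_n$, whose critical points $\pm e_n$ are non-degenerate. In the region $0<\xi_n<1$ choose $k-1$ disjoint closed coordinate balls $\{|y|\le1\}$, in each of which $\xi_n=\alpha+\beta y_1$ with $\beta>0$.

Let $\theta$ be a smooth non-decreasing function such that $\theta(0)=0$, $\theta(s)>0$ for $s>0$, and $\theta(s)=1$ for $s\ge1/2$. In each ball replace $\xi_n$ by $\alpha+\beta y_1\theta(|y|^2)$. The new function has a critical point at $y=0$. It has no others in the ball, because its derivative in $y_1$ equals
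$$
\beta\left(\theta(|y|^2)+2y_1^2\theta'(|y|^2)\right)>0\qquad\text{for } y\neq0 .
$$
Make the corresponding change in the antipodal balls. This gives an odd function $F_0$ with $2k$ critical points that coincides with $\xi_n$ near the equator $\{\xi_n=0\}$.

By $(*)$, some odd diffeomorphism $\psi$ maps all the points $v_\sigma$ into the equator. Take $F=F_0\circ\psi$.
\end{proof}

\begin{lemma}\label{concentrate}
Let $Z,Z'\subset S^{n-1}$ be finite origin-symmetric sets of the same cardinality. There are odd diffeomorphisms $\varphi_j$ of $S^{n-1}$ such that $\varphi_j(Z)=Z'$ and, for every $\sigma$,
$$
\lim_{j\to\infty}\varphi_j(\xi)=v_\sigma\qquad\text{for almost every }\xi\in O_\sigma .
$$
\end{lemma}

\begin{proof}
Let $Q_j$ be origin-symmetric $C^\infty_+$ bodies converging to the cross-polytope $Q=\{x:\sum|x_i|\le1\}$. Let $\gamma_j(\xi)$ be the outer unit normal of $Q_j$ at $\rho_{Q_j}(\xi)\xi$. Then $\gamma_j$ is an odd diffeomorphism of the sphere.

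Every limit point of the sequence $\gamma_j(\xi)$ is an outer normal of $Q$ at $\rho_Q(\xi)\xi$. For $\xi\in O_\sigma$ this boundary point lies in the relative interior of the facet with normal $v_\sigma$. Hence $\gamma_j(\xi)\to v_\sigma$.

By $(*)$, there is an odd diffeomorphism $\chi_j$ that maps $Z$ onto $\gamma_j^{-1}(Z')$ and equals the identity outside a set of measure less than $2^{-j}$. Almost every point belongs to only finitely many of these sets. Thus $\varphi_j=\gamma_j\circ\chi_j$ has the required properties.
\end{proof}

\begin{lemma}\label{balance}
Let $w$ be a positive even continuous function on $S^{n-1}$, and let $Z\subset S^{n-1}$ be an origin-symmetric set of $2k$ points, $k\ge1$. There is an odd function $f\in C^\infty(S^{n-1})$ whose set of critical points is $Z$ and which satisfies
\begin{equation}\label{moment}
\int_{S^{n-1}}f(\xi)\,w(\xi)\,\xi\,d\xi=0 .
\end{equation}
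If $k=1$, both critical points are non-degenerate.
\end{lemma}

\begin{proof}
Consider the vectors
$$
m_\sigma=\int_{O_\sigma}w(\xi)\,\xi\,d\xi ,
$$
and note that $m_{-\sigma}=-m_\sigma$. They span $\mathbb R^n$. Indeed, given $y\ne0$, choose $\sigma$ with $\sigma_iy_i\ge0$ for all $i$. Then $\langle y,\xi\rangle>0$ on $O_\sigma$, and so $\langle y,m_\sigma\rangle>0$. Fix sign vectors $\sigma^1,\dots,\sigma^n$ such that $m_{\sigma^1},\dots,m_{\sigma^n}$ is a basis.

Let $F$ be the function from Lemma~\ref{model}, and let $Z'$ be its set of critical points. No $v_\sigma$ belongs to $Z'$. So we can choose odd functions $b_1,\dots,b_n\in C^\infty(S^{n-1})$ that vanish in a neighborhood of $Z'$ and satisfy
$$
b_i(v_{\sigma^i})=1,\qquad b_i(v_\sigma)=0\quad\text{for }\sigma\ne\pm\sigma^i .
$$
On the supports of these functions $|\nabla F|$ is bounded away from zero. Hence there is $\tau>0$ such that, for $t\in\mathbb R^n$ with $|t|<\tau$, the set of critical points of
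$$
F_t=F+t_1b_1+\dots+t_nb_n
$$
is $Z'$. Moreover, $F_t=F$ near $Z'$.

Take the diffeomorphisms $\varphi_j$ from Lemma~\ref{concentrate}. For $g\in C(S^{n-1})$ define
$$
\Lambda_j(g)=\int_{S^{n-1}}g(\varphi_j(\xi))\,w(\xi)\,\xi\,d\xi .
$$
By dominated convergence, $\Lambda_j(g)\to\sum_\sigma g(v_\sigma)m_\sigma$. In particular,
$$
\Lambda_j(F)\to0\qquad\text{and}\qquad\Lambda_j(b_i)\to2m_{\sigma^i},\quad i=1,\dots,n .
$$
The equation $\Lambda_j(F_t)=0$ is the linear system
$$
t_1\Lambda_j(b_1)+\dots+t_n\Lambda_j(b_n)=-\Lambda_j(F).
$$
Its matrix tends to an invertible matrix, and its right-hand side tends to zero. For large $j$ it therefore has a solution with $|t|<\tau$, where $\tau$ does not depend on $j$.

For such $j$ and $t$ put $f=F_t\circ\varphi_j$. This function is odd and satisfies \eqref{moment}. Its set of critical points is $\varphi_j^{-1}(Z')=Z$, and non-degeneracy is preserved by $\varphi_j$.
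\end{proof}

\noindent{\it Proof of Theorem \ref{Main}.}
By approximation we may assume that $L$ is of class $C^\infty_+$. Apply Lemma~\ref{balance} with
$$
w=\rho_L^{n+1}\qquad\text{and}\qquad Z=S^{n-1}\cap(\ell_1\cup\dots\cup\ell_k),
$$
and define $K$ by
$$
\rho_K=\rho_L\,(1+\varepsilon f)^{1/(n+1)} .
$$
For small $\varepsilon>0$ this is a convex body of class $C^\infty_+$, and it tends to $L$ as $\varepsilon\to0$. Since $w$ is even, \eqref{moment} gives
$$
\int_{S^{n-1}}\rho_K^{n+1}(\xi)\,\xi\,d\xi=\int_{S^{n-1}}w(\xi)\,\xi\,d\xi+\varepsilon\int_{S^{n-1}}f(\xi)w(\xi)\,\xi\,d\xi=0 .
$$
Thus $c(K)=0$. Since $\rho_L$ is even and $f$ is odd, on the sphere we have
\begin{equation}\label{ratio}
R_K^{n+1}=\frac{1+\varepsilon f}{1-\varepsilon f}.
\end{equation}
The function $s\mapsto(1+s)/(1-s)$ has positive derivative on $(-1,1)$. Therefore the set of critical points of $R_K$ on the sphere is $Z$, and Lemma~\ref{criterion}(ii) completes the proof.
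\qed

\medskip

\noindent{\it Proof of Theorem \ref{Poly}.}
Let $K$ be a body constructed above with $k=1$. It suffices to approximate $K$ by polytopes $P$ with $\nu(P)=1$. We first create a facet at one end of the affine diameter, and then approximate the truncated body while keeping a part of this facet.

By \eqref{ratio} and Lemma~\ref{balance}, the maximum of $R_K$ on the sphere is non-degenerate. The problem is linearly invariant. So we may assume that this maximum is attained at $e_n$, that the affine diameter is $[-be_n,ae_n]$ with $a,b>0$, and that the supporting hyperplanes at its endpoints are orthogonal to $e_n$. Write $x=(x',x_n)$. Near these endpoints the boundary of $K$ is given by $x_n=a-g_+(x')$ and $x_n=-b+g_-(x')$, where
$$
g_+(x')=\tfrac12\langle Ax',x'\rangle+O(|x'|^3),\qquad g_-(x')=\tfrac12\langle Bx',x'\rangle+O(|x'|^3),
$$
and $A$, $B$ are positive definite. For small $z\in\mathbb R^{n-1}$, the line spanned by $(z,1)$ meets the boundary at the points $s_+(z,1)$ and $-s_-(z,1)$, where
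$$
s_+=a-\tfrac12a^2\langle Az,z\rangle+O(|z|^3),\qquad s_-=b-\tfrac12b^2\langle Bz,z\rangle+O(|z|^3).
$$
Hence
$$
\log R_K(z,1)=\log\frac ab-\frac12\langle(aA-bB)z,z\rangle+O(|z|^3).
$$
The maximum is non-degenerate, so
\begin{equation}\label{posdef}
aA-bB\ \text{ is positive definite.}
\end{equation}

For small $\delta>0$ let
$$
K_\delta=K\cap\{x_n\ge-b+\delta\},\qquad D_\delta=K\cap\{x_n=-b+\delta\}.
$$
The removed cap has volume $O(\delta)$, and so $c(K_\delta)=O(\delta)$. We claim that, for all sufficiently small $\delta$, every affine diameter of $K_\delta$ through $c(K_\delta)$ has an endpoint in the relative interior of $D_\delta$.

Suppose that $[p,q]$ is a counterexample for each $\delta$ in a sequence tending to zero. By Lemma~\ref{limit} we may assume that $p\to ae_n$ and $q\to-be_n$. Both endpoints lie on the boundary of $K$, so
$$
p=(p',a-g_+(p')),\qquad q=(q',-b+g_-(q')),\qquad g_-(q')\ge\delta .
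$$
Put $r=|q'|$. Then $r>0$, $r\to0$ and $\delta=O(r^2)$.

Write $c(K_\delta)=sp+(1-s)q$. The last coordinate of this equation gives
$$
s=\frac b{a+b}+O(r^2+|p'|^2),
$$
and the other coordinates give $sp'+(1-s)q'=O(r^2)$. It follows first that $p'=O(r)$, and then that
\begin{equation}\label{collinear}
p'=-\frac ab\,q'+O(r^2).
\end{equation}

The outer normals of $K_\delta$ at $p$ are the positive multiples of $(\nabla g_+(p'),1)$. Every outer normal at $q$ is a positive multiple of $(\mu\nabla g_-(q'),-1)$ with $0\le\mu\le1$, where $\mu<1$ is possible only if $q\in D_\delta$. Since $[p,q]$ is an affine diameter, for some such $\mu$ we have
$$
\nabla g_+(p')+\mu\nabla g_-(q')=0 .
$$
Together with \eqref{collinear}, this yields $(aA-\mu bB)q'=O(r^2)$. Therefore
$$
\langle(aA-bB)q',q'\rangle\le\langle(aA-\mu bB)q',q'\rangle=O(r^3),
$$
which contradicts \eqref{posdef}. The claim is proved.

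Fix $\delta$ for which the claim holds. At a relative interior point of $D_\delta$ the only supporting hyperplane of $K_\delta$ is orthogonal to $e_n$. The opposite supporting hyperplane touches $K_\delta$ only at $ae_n$. Thus every affine diameter through $c(K_\delta)$ contains $ae_n$. By Lemma~\ref{criterion}(i) there is at least one, so there is exactly one. We denote it by $[ae_n,q_*]$.

Choose an $(n-1)$-simplex $\Sigma\subset D_\delta$ that contains $q_*$ in its relative interior. Let $P_j\subset K_\delta$ be polytopes that contain $\Sigma$ and $ae_n$ and converge to $K_\delta$. Each $P_j$ contains the pyramid with base $\Sigma$ and apex $ae_n$. Hence there is a neighborhood $W$ of $q_*$, independent of $j$, in which $P_j$ coincides with the half-space $\{x_n\ge-b+\delta\}$.

By Lemma~\ref{limit}, for large $j$ every affine diameter of $P_j$ through $c(P_j)$ has an endpoint in $W$. Its other endpoint maximizes $x_n$ over $P_j$, and so it is $ae_n$. As before, we conclude that $\nu(P_j)=1$. Since $K_\delta\to K$ as $\delta\to0$, the theorem follows.
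\qed

\medskip

\noindent{\it Proof of Theorem \ref{Width}.}
Take $f$ from Lemma~\ref{balance} with $w\equiv1$ and $k=1$. For small $\varepsilon>0$, the function $1+\varepsilon f$ is the support function of a $C^\infty_+$ body $K$. This body has constant width $2$, because $f$ is odd. Its boundary point with outer normal $\xi$ is
$$
x(\xi)=\xi+\varepsilon\left(f(\xi)\xi+\nabla f(\xi)\right),
$$
where $\nabla$ is the gradient on the sphere.

We have $|x(\xi)|=1+\varepsilon f(\xi)+O(\varepsilon^2)$ and $x(\xi)/|x(\xi)|=\xi+O(\varepsilon)$. Hence $\rho_K=1+\varepsilon f+O(\varepsilon^2)$ uniformly on the sphere, and \eqref{moment} implies that $c(K)=O(\varepsilon^2)$.

The affine diameters of $K$ are the segments $[x(-\xi),x(\xi)]$, and $x(\xi)-x(-\xi)=2\xi$. An interior point $y$ belongs to such a segment if and only if $x(\xi)-y$ is parallel to $\xi$. Equivalently, $\xi$ is a critical point of the function $f-\langle y/\varepsilon,\cdot\rangle$ on the sphere.

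For $y=c(K)$ this function is odd and tends to $f$ in $C^2$ as $\varepsilon\to0$. The two critical points of $f$ are non-degenerate. So for small $\varepsilon$ the function has exactly one pair of critical points, and $\nu(K)=1$.
\qed

\begin{remark}
Theorem~\ref{Main} shows that the Santal\'o point does not have Gr\"unbaum's property either. If $c(K)=0$, then the origin is the Santal\'o point of the polar body $K^\circ$. Suppose that $[x,-x/\lambda]$ is an affine diameter of $K$, with supporting hyperplanes $\langle\cdot,y\rangle=1$ and $\langle\cdot,y\rangle=-1/\lambda$. Then $[y,-\lambda y]$ is an affine diameter of $K^\circ$. For $C^\infty_+$ bodies this is a bijection between the affine diameters of $K$ and of $K^\circ$ through the origin.
\end{remark}

\begin{remark}
For $n\ge4$, counterexamples to Problem~\ref{Prob} need not be close to symmetric bodies. If $K$ is a cone with apex $v$ over an $(n-1)$-dimensional convex body $C$, then
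$$
\nu(K)=2\nu(C)+1 .
$$
Indeed, $[v,c(C)]$ is an affine diameter through $c(K)$. Any other one lies in a triangle with vertices $v,x,\tilde x$, where $[x,\tilde x]$ is a chord of $C$ through $c(C)$, and it ends at $x$ or at $\tilde x$. The chord through $c(K)$ that ends at $x$ has its other endpoint inside the segment $[v,\tilde x]$. It is an affine diameter of $K$ exactly when $[x,\tilde x]$ is an affine diameter of $C$.

Taking $C$ from Theorem~\ref{Poly}, we obtain a pyramid with $\nu(K)=3$. Its centroid divides $[v,c(C)]$ in the ratio $n:1$, which is the largest ratio possible for a chord through the centroid of a convex body.
\end{remark}

\begin{remark}
The assumption $n\ge3$ enters only through $(*)$. On the circle a diffeomorphism has to respect the cyclic order of points, and Section~\ref{2D} shows that Lemma~\ref{balance} is false there for $k=1,2$.
\end{remark}

\end{document}
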